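# State Feedback for Positive Systems: Hidden Convexity of $L_p$ Gains and Inapproximability of $\mathcal H_2$ Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** State feedback that keeps a linear system positive can be optimized by convex programming under the $L_1$, $L_\infty$ and $\mathcal H_\infty$ criteria. Whether the $\mathcal H_2$ criterion is also tractable has remained open. We show that it is not, unless P = NP: *the optimal $\mathcal H_2$ cost is NP-hard to approximate within any polynomial factor*. This holds in continuous and discrete time, even for stable positive plants with one disturbance and one output. We also determine the approximation threshold. If $T$ is the ratio of the slowest to the fastest closed-loop time constant, a linear program achieves the factor $T^{1/2}$, up to dimensional factors, while $T^{1/2-\varepsilon}$ is NP-hard. These results belong to a classification of the induced $L_p\to L_q$ gains. For $p=q$, synthesis has an exact convex lifting. For $p<q$, it has arbitrarily bad local minima and the threshold is $T^{1/p-1/q}$.

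## 1. Introduction

Positive systems describe quantities that cannot become negative, such as concentrations, populations and inventories [1]. Their stability can be certified by linear or diagonal Lyapunov functions. As a result, state feedback that preserves positivity can be designed by convex optimization, for stabilization [2] and for the $L_1$, $L_\infty$ and $\mathcal H_\infty$ criteria [3–6].

The $\mathcal H_2$ criterion is the exception. Diagonal certificates are conservative for it, and the Riccati solution generally violates positivity. Existing methods give bounds or iterative schemes [7–10]. Ebihara, Colaneri and Geromel [8] report that the problem is believed to be nonconvex, and call it "the most challenging issue in positive system theory". Nonconvexity alone would not settle the matter, since many nonconvex control problems become convex after a change of variables [11,12].

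We show that no efficiently solvable reformulation exists unless P = NP. The obstruction is a conflict between time scales. An $L_p$ gain of a positive system depends only on its static gain, whereas the $\mathcal H_2$ norm also rewards spreading a response over time.

### 1.1 Our contributions

1. **Inapproximability of $\mathcal H_2$ and LQR synthesis.** The optimal $\mathcal H_2$ cost under closed-loop positivity is NP-hard to approximate within any polynomial factor (Theorem 4 and Corollary 1). No bounds or sparsity pattern are imposed on the gain. The result extends to LQR with positive definite weights (Corollary 2).

2. **A sharp approximation threshold.** We assign an order $\theta$ to each criterion. It equals $1/2$ for $\mathcal H_2$ and $1/p-1/q$ for the $L_p\to L_q$ gain. One linear program achieves the ratio $T^\theta$, up to dimensional factors (Theorem 3), and the exponent cannot be lowered (Theorem 4).

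3. **Classification of the landscapes.** For $1<p=q<\infty$, we give an exact convex lifting (Theorem 1). Under a nondegeneracy assumption, every stationary point is then globally optimal (Theorem 2). This fails for $\mathcal H_2$ and for every $p<q$ (Proposition 1).

### 1.2 Related work

**Convex synthesis for positive systems.** Tanaka and Langbort [3] solved the $\mathcal H_\infty$ problem with a diagonal bounded real lemma. Linear programs for the $L_1$ and $L_\infty$ gains appear in [4–6], and the program in Section 4.1 is of this standard type. What is new there is its guarantee for other criteria. Theorem 1 extends the known cases $p\in\{1,2,\infty\}$ to every $p$.

**$\mathcal H_2$ control under positivity.** Design methods based on matrix inequalities are given in [7,9], and a primal–dual iteration for networked systems in [10]. Lower bounds on the optimal cost are derived in [8]. The problem is convex when the design variables enter only the diagonal of the state matrix [13]. It is a geometric program when the system data depend posynomially on them [14]. Neither structure covers a general $A+BK$. We know of no earlier hardness result or worst-case approximation ratio for the general problem.

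**Hardness of feedback design.** Stabilization with entrywise bounds on the gain is NP-hard [15]. That result does not apply here, because positive stabilization is a linear program. Closer in spirit are the hardness results for stationary policies under several discount factors [16] and for memoryless policies [17]. Routing each clause to one of its variables, where one decision must serve all arrivals, is familiar from the latter setting. Our reduction adds an encoding by time scales and a recursion that yields the sharp exponent.

**Convex lifting.** The proof of Theorem 2 uses the extended convex lifting argument of Zheng, Pai and Tang [11]. As in [11,12], it needs non-strict certificates that attain the cost exactly. Our certificates are a form of Schur's test, built from the extremal vectors of a nonnegative matrix [18].

### 1.3 Paper outline

Section 2 defines the problem. Section 3 studies its landscape, and Section 4 states the approximation threshold. Section 5 presents the reduction, and Section 6 concludes. The remaining proofs are in the appendices.

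**Notations.** Inequalities between matrices and powers of vectors are entrywise. The all-ones vector is $\mathbf 1$. A matrix is *Metzler* if its off-diagonal entries are nonnegative, and $\alpha(M)$ is the largest real part of an eigenvalue of $M$. We write $\|\cdot\|_p$ for the vector norm and its induced matrix norm, and $p'$ for the conjugate exponent. For a vector signal, $\|w\|_p$ is the $p$-norm of the vector of $L_p$ (or $\ell_p$) norms of its components.

## 2. Preliminaries

### 2.1 Positive closed loops

We treat both time domains together. Let $\delta x=\dot x$ in continuous time and $\delta x(t)=x(t+1)-x(t)$ in discrete time. The plant is
$$
\delta x=Ax+Bu+Ew,\qquad z=Cx+Du, \tag{1}
$$
with $x\in\mathbb R^n$, $w\in\mathbb R^{n_w}$, $z\in\mathbb R^{n_z}$ and $E\ge0$. In discrete time, the usual state matrix is thus $I+A$. For $u=Kx$, put $A_K=A+BK$ and $C_K=C+DK$.

The closed loop is positive exactly when $K$ belongs to
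$$
\mathcal P=\begin{cases}\{K: A_K\text{ is Metzler},\ C_K\ge0\}&\text{in continuous time},\\ \{K: I+A_K\ge0,\ C_K\ge0\}&\text{in discrete time}.\end{cases}
$$
This set is a polyhedron, and each of its constraints involves one column of $K$. By the Perron–Frobenius theorem, in either time domain the stabilizing gains in $\mathcal P$ form the set
$$
\mathcal K=\{K\in\mathcal P: A_K\text{ is Hurwitz}\}.
$$

We use the following standard properties [19].

**Fact 1.** *Let $M$ be Metzler.*

1. *$\alpha(M)$ is an eigenvalue of $M$ with a nonnegative eigenvector.*
2. *$M$ is Hurwitz if and only if $M\xi<0$ for some $\xi>0$. In that case its principal submatrices are Hurwitz. Moreover, for $s\ge0$, the matrix $(sI-M)^{-1}$ is nonnegative, has a positive diagonal, and is nonincreasing in $s$.*
3. *If $M$ is Hurwitz and $\tilde M\le M$ is Metzler, then $\tilde M$ is Hurwitz and $(sI-\tilde M)^{-1}\le(sI-M)^{-1}$ for $s\ge0$.*

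For $K\in\mathcal K$, let $g\ge0$ be the impulse response from $w$ to $z$, and let
$$
G_K(s)=C_K(sI-A_K)^{-1}E .
$$
Then $G_K(s)$ equals $\int_0^\infty e^{-st}g(t)\,dt$ in continuous time and $\sum_{t\ge1}(1+s)^{-t}g(t)$ in discrete time.

### 2.2 Performance criteria and their order

We consider the $\mathcal H_2$ norm and the induced gains
$$
J_{\mathcal H_2}(K)=\Big(\sum_{i,j}\|g_{ij}\|_2^2\Big)^{1/2},\qquad J_{p,q}(K)=\sup_{w\ne0}\frac{\|g*w\|_q}{\|w\|_p},\quad 1\le p\le q\le\infty,
$$
where signals are defined on the whole time axis. In particular, $J_{2,2}$ is the $\mathcal H_\infty$ norm. Our complexity results use only two properties of these criteria.

**Definition 1.** A criterion $J$ has *order* $\theta\in[0,1]$ if, for every plant, every $K\in\mathcal K$ and every $0<s\le1$,
$$
\tfrac13\,s^\theta\max_{i,j}G_K(s)_{ij}\ \le\ J(K)\ \le\ \sum_{i,j}\|g_{ij}\|_1^{1-\theta}\|g_{ij}\|_\infty^{\theta}. \tag{2}
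$$

**Lemma 1.** *$J_{\mathcal H_2}$ has order $1/2$, and $J_{p,q}$ has order $1/p-1/q$. Moreover, $J_{p,p}(K)=\|G_K(0)\|_p$.*

The last identity is well known; see [6]. Appendix A.1 gives a proof of the whole lemma.

For $\beta\ge2$ and $0<\sigma\le1$, a *reservoir* with inflow $f$ is the scalar system $\delta x=-\sigma x+\sigma\beta f$. Its transfer function is
$$
F(s)=\frac{\beta\sigma}{s+\sigma}.
$$
Its impulse response has $1$-norm $\beta$ and supremum $\beta\sigma$, and $F(\sigma)=\beta/2$.

**Example 1 (One reservoir is best).** Take continuous time and $\sigma=\beta^{-4}$. The systems $1/(s+1)$, $F$ and $F^2$ have static gains $1$, $\beta$ and $\beta^2$. Their $\mathcal H_2$ norms are $1/\sqrt2$, $1/(\beta\sqrt2)$ and $1/2$. For large $\beta$, a signal should therefore pass through exactly one reservoir. A static gain cannot tell whether the signal arriving at a state has already done so. ∎

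### 2.3 Problem statement

We study the synthesis problem
$$
\inf_{K\in\mathcal K}J(K). \tag{3}
$$
To measure the spread of time scales, define for $T\ge1$
$$
\mathcal K_T=\{K\in\mathcal K: I+A_K\ge0,\ \alpha(A_K)\le-1/T\}.
$$
In discrete time, these are the gains in $\mathcal K$ with closed-loop spectral radius at most $1-1/T$. In continuous time, the condition $I+A_K\ge0$ fixes the unit of time, since no state may drain at a rate above one.

**Definition 2.** An instance of $\mathrm{Gap}(\rho)$ consists of a rational plant (1) and rational numbers $T\ge1$ and $\gamma>0$. The task is to distinguish between two cases:

- **Yes:** $J(K)\le\gamma$ for some $K\in\mathcal K_T$.
- **No:** $\inf_{K\in\mathcal K}J(K)>\rho\gamma$.

The ratio $\rho$ may depend on $T$ and on the size of the instance. In all complexity statements, $\theta$ is a fixed rational number. We address two questions.

1. **Landscape.** For which criteria does (3) have hidden convexity?
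2. **Approximability.** For which ratios $\rho$ can $\mathrm{Gap}(\rho)$ be solved in polynomial time?

## 3. Landscape Properties

### 3.1 Hidden convexity when $p=q$

The cases $p=1$ and $p=\infty$ reduce to linear programming [4–6], so fix $1<p<\infty$.

Form a directed graph whose nodes are the states, disturbances and outputs. It has an edge $e=(j\to i)$ from each state to each other state, from each disturbance to each state, and from each state to each output. Given $v\in\mathbb R^n$ and a matrix $Y$, put $V=\operatorname{diag}(v)$ and $Z=AV+BY$. The three kinds of edges receive the weights
$$
m_e=Z_{ij},\qquad m_e=E_{ij},\qquad m_e=(CV+DY)_{ij},
$$
respectively. Let $\mathcal F$ be the set of tuples $(\gamma,v,Y,a,b)$ satisfying
$$
v>0,\qquad YV^{-1}\in\mathcal P, \tag{4a}
$$
$$
a_e\ge0,\quad b_e\ge0,\quad m_e\le a_e^{1/p}b_e^{1/p'}\quad\text{for each edge }e, \tag{4b}
$$
$$
Z_{ii}+\frac1p\sum_{e\text{ out of }i}a_e+\frac1{p'}\sum_{e\text{ into }i}b_e\le0\quad\text{for each state }i, \tag{4c}
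$$
$$
\sum_{e\text{ out of }j}a_e\le\gamma,\quad \sum_{e\text{ into }i}b_e\le\gamma\quad\text{for each disturbance }j\text{ and output }i. \tag{4d}
$$
Multiplying column $j$ by $v_j$ makes (4a) linear in $(v,Y)$, and (4b) is a power cone constraint. Hence $\mathcal F$ is convex.

The following assumption plays the role of positive definite noise and state weights.

**Assumption 1.** $E>0$, the first row of $C$ is positive, and the first row of $D$ is zero.

**Lemma 2.** *Let $K\in\mathcal P$.*

1. *Suppose $(\gamma,v,KV,a,b)\in\mathcal F$. If $A_K$ is Hurwitz, then $J_{p,p}(K)\le\gamma$. If all inequalities (4c) are strict, then $A_K$ is Hurwitz.*
2. *If $K\in\mathcal K$ and Assumption 1 holds, such a tuple exists with $\gamma=J_{p,p}(K)$.*
3. *If $K\in\mathcal K$ and $\gamma>J_{p,p}(K)$, such a tuple exists with (4c) strict.*

The proof is in Appendix A.2. Parts 1 and 3 give an exact convex reformulation, without Assumption 1.

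**Theorem 1.** *For $J=J_{p,p}$, the value of (3) equals the infimum of $\gamma$ over the points of $\mathcal F$ at which (4c) is strict. Each such point yields a gain $K=YV^{-1}\in\mathcal K$ with $J_{p,p}(K)\le\gamma$.*

Call $K\in\mathcal K$ *stationary* if
$$
\liminf_{t\downarrow0}\frac{J(K+t(K'-K))-J(K)}{t}\ge0\qquad\text{for all }K'\in\mathcal P.
$$
Every local minimizer is stationary.

**Theorem 2.** *Under Assumption 1, every stationary point of $J_{p,p}$ on $\mathcal K$ is a global minimizer.*

**Proof.** Let $\bar K,K\in\mathcal K$ have costs $\bar\gamma>\gamma$. By Lemma 2(2), they lift to points of $\mathcal F$ at exactly these levels, with scalings $\bar V$ and $V$. The segment joining the two points lies in $\mathcal F$. The corresponding gains are
$$
K_t=\bar K+t(K-\bar K)V\big((1-t)\bar V+tV\big)^{-1}=\bar K+t\Delta+O(t^2),
$$
where $\Delta=(K-\bar K)V\bar V^{-1}$. For small $t$, the matrix $A_{K_t}$ is Hurwitz, so Lemma 2(1) gives $J_{p,p}(K_t)\le\bar\gamma-t(\bar\gamma-\gamma)$.

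For small $t$, each column of $\bar K+t\Delta$ is a convex combination of the corresponding columns of $\bar K$ and $K$. Hence $\bar K+t\Delta\in\mathcal P$. Since $\|G_K(0)\|_p$ is locally Lipschitz in $K$,
$$
J_{p,p}(\bar K+t\Delta)\le\bar\gamma-t(\bar\gamma-\gamma)+O(t^2).
$$
Thus $\bar K$ is not stationary. ∎

### 3.2 Spurious local minima when $p<q$

The conclusion of Theorem 2 fails for the remaining criteria.

**Proposition 1.** *Let $J=J_{\mathcal H_2}$, or $J=J_{p,q}$ with $p<q$. For every $\rho\ge1$, there is a discrete-time plant with eight states and $n_w=n_z=1$ that satisfies Assumption 1 and has a local minimizer whose cost exceeds $\rho$ times the optimum.*

The plant makes two successive decisions about whether to use a reservoir, as in Example 1. Details are in Appendix A.3.

## 4. A Sharp Approximation Threshold

### 4.1 What linear programming achieves

When all time constants are bounded, the static gain gives a lower bound on $G_K(s)$ for small $s$.

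**Lemma 3.** *If $K\in\mathcal K_T$ and $s=1/(2nT)$, then $G_K(s)\ge\frac12G_K(0)$.*

**Proof.** Write $\Phi(s)=(sI-A_K)^{-1}$ and $\Phi=\Phi(0)$. We first recall the path-product inequality [20],
$$
\Phi_{ij}\Phi_{jk}\le\Phi_{jj}\Phi_{ik}.
$$
It is an equality if $j\in\{i,k\}$. Otherwise, $\Phi_{ik}-\Phi_{ij}\Phi_{jk}/\Phi_{jj}$ is an entry of the inverse of the matrix obtained from $-A_K$ by deleting row and column $j$. This entry is nonnegative by Fact 1.

Summing over $j$ gives $\Phi^2\le(\operatorname{tr}\Phi)\Phi$. Every eigenvalue of $A_K$ has modulus at least $1/T$, so $\operatorname{tr}\Phi\le nT$. Therefore
$$
\Phi-\Phi(s)=s\,\Phi(s)\Phi\le s\,\Phi^2\le\tfrac12\Phi .
$$
Multiplying by $C_K\ge0$ and $E\ge0$ proves the claim. ∎

**Theorem 3.** *Let $J$ have order $\theta$, and let $\rho=12\,n_wn_z(2nT)^\theta$. Then $\mathrm{Gap}(\rho)$ can be solved in polynomial time. On a yes-instance, the algorithm returns $K\in\mathcal K$ with $J(K)\le\rho\gamma$.*

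**Proof.** Let $S(K)=\mathbf 1^{\mathsf T}G_K(0)\mathbf 1=\sum_{i,j}\|g_{ij}\|_1$. By (2) and Lemma 3,
$$
S(K)\le\tfrac12\rho\,J(K)\qquad\text{for }K\in\mathcal K_T .
$$
In the other direction, $J(K)\le S(K)$ whenever $K\in\mathcal K$ and $I+A_K\ge0$. By (2), it suffices to check that $\|g_{ij}\|_\infty\le\|g_{ij}\|_1$. This is clear in discrete time. In continuous time, $e^{A_Kt'}\ge e^{-t'}I$ gives $g(t+t')\ge e^{-t'}g(t)$, and we integrate over $t'\ge0$.

Choose a rational $\tau\in(\rho\gamma/2,\rho\gamma]$. With $V=\operatorname{diag}(v)$, consider the linear inequalities
$$
\begin{gathered}
v>0,\qquad (I+A)V+BY\ge0,\qquad CV+DY\ge0,\\
Av+BY\mathbf 1+E\mathbf 1<0,\qquad \mathbf 1^{\mathsf T}(Cv+DY\mathbf 1)<\tau .
\end{gathered}\tag{5}
$$
If $(v,Y)$ is a solution and $K=YV^{-1}$, then $A_Kv<-E\mathbf 1\le0$. Thus $K\in\mathcal K$ and $v\ge(-A_K)^{-1}E\mathbf 1$, which gives $J(K)\le S(K)<\tau\le\rho\gamma$. So (5) is infeasible on a no-instance.

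On a yes-instance, some $K\in\mathcal K_T$ has $S(K)<\tau$. Then $v=(-A_K)^{-1}(E\mathbf 1+\eta\mathbf 1)$ and $Y=KV$ solve (5) for small $\eta>0$. Finally, rational systems of strict and non-strict linear inequalities can be solved in polynomial time [21]. ∎

### 4.2 The exponent cannot be improved

Our main result matches the dependence on $T$ in Theorem 3.

**Theorem 4.** *Let $J$ have order $\theta>0$. Fix $0<\varepsilon<\theta$ and an integer $c\ge0$. In either time domain, $\mathrm{Gap}(n^cT^{\theta-\varepsilon})$ is NP-hard. This holds even when*

1. *$n_w=n_z=1$ and $D=0$;*
2. *$I+A$, $B$, $E$ and $C$ are nonnegative, and $A$ is Hurwitz and triangular up to a permutation of the states;*
3. *all numerators and denominators in the instance are bounded by a polynomial in $n$.*

In a no-instance, *every* gain in $\mathcal K$ has a large cost, whatever its size or time constants. In a yes-instance, the reduction provides a good gain with entries in $\{0,\pm1\}$. We prove the theorem in Section 5.

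Taking $\theta=1/2$ settles the complexity of the $\mathcal H_2$ problem.

**Corollary 1.** *Let $J=J_{\mathcal H_2}$, or $J=J_{p,q}$ with $p<q$. Approximating the value of (3) within a factor $n^c$ is strongly NP-hard for every fixed $c$. Approximating it within a factor $2^{L^{1-\varepsilon}}$, where $L$ is the bit length of the instance, is NP-hard for every fixed $\varepsilon\in(0,1)$.*

Unless P = NP, no polynomial-time computable upper or lower bound on the optimal $\mathcal H_2$ cost is always accurate to a polynomial factor. The difficulty does not come from the absence of a control penalty in Theorem 4.

**Corollary 2.** *Consider the LQR cost $\operatorname{tr}\big((Q+K^{\mathsf T}RK)X_K\big)$, where $X_K$ is the stationary state covariance for noise covariance $W$, and $Q,R,W$ are positive definite. Its infimum over the stabilizing gains with $A_K$ Metzler (in discrete time, $I+A_K\ge0$) is NP-hard to approximate within a factor $n^c$, for every fixed $c$.*

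Both corollaries are proved in Appendix B.

## 5. Analysis via Recursive Switching Networks

We reduce from 3SAT, which is NP-complete [22]. The first step is to encode a choice using positivity alone.

### 5.1 Switches

An *$r$-way switch* with inflow $f$ has an entry state $x_0$, ports $x_1,\dots,x_r$, an auxiliary state $x_*$, and its own control inputs $u_1,\dots,u_r$. Its dynamics are
$$
\begin{aligned}
\delta x_0&=-x_0+f, &\qquad \delta x_1&=-x_1+x_0+u_1,\\
\delta x_*&=-x_*+\textstyle\sum_{i=1}^ru_i, &\qquad \delta x_i&=-x_i+u_i\quad(2\le i\le r).
\end{aligned}\tag{6}
$$
A *network* is an acyclic interconnection of switches and reservoirs with nonnegative weights. Each inflow is a combination of $w$, ports and reservoir states. The output $z$ is a nonnegative combination of ports and reservoir states, so $D=0$.

To *set* a switch to port $1$, we take $u=0$. To set it to port $i\ne1$, we take $u_1=-x_0$, $u_i=x_0$ and the other inputs zero. Both choices preserve positivity. The transfer function from $f$ to the selected port is then $(s+1)^{-2}$, and it is zero for the other ports.

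A general gain may couple all states to all inputs. The next lemma shows that it still cannot do better than divide each inflow among the ports.

**Lemma 4.** *Let $K\in\mathcal K$ for a network. Each switch can be replaced by an uncontrolled subsystem, with transfer functions $\pi_1,\dots,\pi_r$ from its inflow to its ports, so that for $s\ge0$:*

1. *each $\pi_i(s)$ is nonnegative and nonincreasing, and $\sum_i\pi_i(s)=(s+1)^{-2}$;*
2. *the transfer function of the resulting network is at most $G_K(s)$.*

**Proof.** The matrices $A_K$ and $A$ differ only in the rows of ports and auxiliary states. Fix a switch, and let $K_{ij}$ be the gain from an arbitrary state $j$ to its input $u_i$. We claim that
$$
\sum_{i=1}^rK_{ij}\ge0\qquad\text{for every state }j .
$$
If $j$ is not $x_*$, this sum is an off-diagonal entry of $A_K$ in the row of $x_*$. If $j$ is $x_*$, each summand is an off-diagonal entry in the row of a port. The claim follows because $A_K$ is Metzler.

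Let $\mu\in\mathbb R^r$ collect the entries of $A_K$ from $x_0$ to the ports, and write the port-to-port block as $\Omega-I$. Then $\mu\ge0$ and $\Omega$ is Metzler. By the claim, $\mathbf 1^{\mathsf T}\mu\ge1$ and $\mathbf 1^{\mathsf T}\Omega\ge0$, and the diagonal entry at $x_*$ is at least $-1$. Make the following changes to $A_K$:

- Replace $\mu$ by $\tilde\mu=\mu/(\mathbf 1^{\mathsf T}\mu)$.
- Replace $\Omega$ by $\tilde\Omega=\Omega-\operatorname{diag}(\Omega^{\mathsf T}\mathbf 1)$.
- Replace the diagonal entry at $x_*$ by $-1$.
- Set all other entries in the rows of the ports and of $x_*$ to zero.

Doing this for every switch gives a Metzler matrix $\tilde A\le A_K$. Part 2 follows from Fact 1(3).

In the modified network, the ports of a switch are driven only by its entry state, and
$$
\pi(s)=(s+1)^{-1}\big((s+1)I-\tilde\Omega\big)^{-1}\tilde\mu .
$$
Since $\mathbf 1^{\mathsf T}\tilde\Omega=0$ and $\mathbf 1^{\mathsf T}\tilde\mu=1$, part 1 follows from Fact 1(2). ∎

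### 5.2 Construction of the network

Let $\varphi$ be a formula with $N$ variables and $M$ clauses, each containing three literals. Fix integers $h\ge2$ and $\beta\ge2$, and set
$$
T=\beta^h,\qquad \sigma=1/T .
$$
All reservoirs have the parameters $\beta$ and $\sigma$. Let $\mathcal N_0$ be a single reservoir, whose state is its output. Given $\mathcal N_j$, we build $\mathcal N_{j+1}$, with inflow $f$, in three steps.

**Step 1: Clauses.** Each clause has a three-way switch with inflow $f/M$ and one port for each of its literals.

**Step 2: Literals.** Each variable has a two-way switch with ports *true* and *false*. The port of a positive literal is added directly to the inflow of the switch of its variable. The port of a negative literal feeds its own reservoir, whose state is added to that inflow.

**Step 3: Variables.** The *true* port of each variable feeds its own copy of $\mathcal N_j$. The output of $\mathcal N_{j+1}$ is the sum of all *false* ports and the outputs of all these copies.

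The plant is $\mathcal N_{h-1}$, with inflow $w$ and output $z$. It satisfies conditions 1 and 2 of Theorem 4. The number $n_j$ of states of $\mathcal N_j$ obeys $n_0=1$ and $n_{j+1}\le8M+4N+Nn_j$. Hence $M\le n=O((M+N)^{h-1})$ for fixed $h$, and $n$ does not depend on $\beta$.

Suppose every switch has been set, or replaced as in Lemma 4. Write $\pi_{\psi,\ell}$ for the transfer function to the port of literal $\ell$ in clause $\psi$, and $\nu(\ell)$ for the variable of $\ell$. A copy of $\mathcal N_{j+1}$ then has transfer function
$$
H=\frac1M\sum_{\psi}\sum_{\ell\in\psi}\pi_{\psi,\ell}\,F_\ell\,U_{\nu(\ell)},\qquad U_\nu=\pi_{\nu,\mathrm{true}}H_\nu+\pi_{\nu,\mathrm{false}} . \tag{7}
$$
Here $F_\ell=1$ for a positive literal, $F_\ell=F$ for a negative literal, and $H_\nu$ is the transfer function of the copy of $\mathcal N_j$ attached to $\nu$.

A satisfying assignment sends every signal through exactly one reservoir.

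**Lemma 5.** *If $\varphi$ is satisfiable, some $K\in\mathcal K_T$ with entries in $\{0,\pm1\}$ has $J(K)\le\beta T^{-\theta}$.*

**Proof.** Fix a satisfying assignment. In every copy, set each variable switch to its assigned value and each clause switch to a true literal. The closed-loop matrix is triangular up to a permutation, has diagonal entries $-1$ and $-\sigma$, and is Metzler. Thus $K\in\mathcal K_T$.

All copies of $\mathcal N_j$ have the same transfer function $H^{(j)}$. In (7), a clause contributes $(s+1)^{-4}H^{(j)}/M$ if its selected literal is positive, and $(s+1)^{-4}F/M$ otherwise. By induction, $G_K$ is a convex combination of functions $(s+1)^{-4i}F(s)$ with $i\ge1$.

The impulse response of $1/(s+1)$ is nonnegative and has $1$-norm one. Convolution with it increases neither the $1$-norm nor the supremum. Hence $\|g\|_1\le\beta$ and $\|g\|_\infty\le\beta\sigma$, and (2) gives $J(K)\le\beta\sigma^\theta$. ∎

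If $\varphi$ is unsatisfiable, some signal either avoids all reservoirs or passes through $h$ of them. The proof detects these two cases at $s=1$ and $s=\sigma$.

**Lemma 6.** *If $\varphi$ is unsatisfiable, every $K\in\mathcal K$ has $J(K)\ge(192M)^{-h}$.*

**Proof.** Replace the switches as in Lemma 4, and put $\kappa=1/(96M)$. We show by induction that the transfer function $H$ of every copy of $\mathcal N_j$ satisfies
$$
H(1)\ge\kappa^j\qquad\text{or}\qquad H(\sigma)\ge\kappa^j(\beta/2)^{j+1}. \tag{8}
$$
For $j=0$, the second inequality holds because $F(\sigma)=\beta/2$.

Assume (8) for $j$, and consider a copy of $\mathcal N_{j+1}$. Define an assignment by declaring $\nu$ true exactly when
$$
\pi_{\nu,\mathrm{true}}(1)\ge\tfrac18\qquad\text{and}\qquad H_\nu(1)<\kappa^j .
$$
At $s=1$, the port transfer functions of each switch sum to $1/4$. We obtain the following bounds.

- If $\nu$ is false, then either $\pi_{\nu,\mathrm{false}}(1)>1/8$, or both $\pi_{\nu,\mathrm{true}}(1)\ge1/8$ and $H_\nu(1)\ge\kappa^j$. In either case, $U_\nu(1)\ge\kappa^j/8$.
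- If $\nu$ is true, the second alternative of (8) holds for $H_\nu$. Since $\pi_{\nu,\mathrm{true}}(\sigma)\ge\pi_{\nu,\mathrm{true}}(1)$, we get $U_\nu(\sigma)\ge\kappa^j(\beta/2)^{j+1}/8$.

This assignment falsifies some clause $\psi$. One of its three literals $\ell$ satisfies $\pi_{\psi,\ell}(\sigma)\ge\pi_{\psi,\ell}(1)\ge1/12$. All terms of (7) are nonnegative, so we may keep only the term of $(\psi,\ell)$.

If $\ell$ is positive, its variable is false, and
$$
H(1)\ge\frac1M\cdot\frac1{12}\cdot\frac{\kappa^j}{8}=\kappa^{j+1}.
$$
If $\ell$ is negative, its variable is true, and
$$
H(\sigma)\ge\frac1M\cdot\frac1{12}\cdot\frac\beta2\cdot\frac{\kappa^j(\beta/2)^{j+1}}{8}=\kappa^{j+1}(\beta/2)^{j+2}.
$$
This completes the induction.

Now take $j=h-1$ in (8), and use $G_K\ge H$ together with (2) at $s=1$ or $s=\sigma$. Since $\sigma^\theta\ge\sigma=\beta^{-h}$,
$$
J(K)\ge\tfrac13\kappa^{h-1}\min\{1,\ \sigma^\theta(\beta/2)^h\}\ge\tfrac13\kappa^{h-1}2^{-h}\ge(\kappa/2)^h .
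$$
The last quantity is $(192M)^{-h}$. ∎

### 5.3 Proof of Theorem 4

Take $h=\lceil2/\varepsilon\rceil$ and $\beta=2n^c(192M)^h+1$. Let $\gamma$ be an integer power of two with
$$
\beta T^{-\theta}\le\gamma\le2\beta T^{-\theta}.
$$
The instance is constructed in polynomial time, and it satisfies condition 3 because $M\le n$.

If $\varphi$ is satisfiable, Lemma 5 shows that it is a yes-instance. If $\varphi$ is unsatisfiable, then $h\varepsilon\ge2$ and Lemma 6 give
$$
n^cT^{\theta-\varepsilon}\gamma\le2n^c\beta^{1-h\varepsilon}\le\frac{2n^c}{\beta}<(192M)^{-h}\le\inf_{K\in\mathcal K}J(K),
$$
so it is a no-instance. The construction and all estimates apply in both time domains. ∎

## 6. Conclusions

Under closed-loop positivity, $L_p$ gain synthesis has an exact convex formulation, while $\mathcal H_2$ synthesis and $L_p\to L_q$ synthesis with $p<q$ are NP-hard to approximate. The loss from optimizing the static gain instead is $T^\theta$, up to dimensional factors. No polynomial-time method improves this exponent unless P = NP.

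Two questions remain. We have not determined the best dimensional factor in Theorem 3. Our reduction also uses a growing number of control inputs, so it leaves open the complexity when that number is fixed.

## Appendix A. Proofs in Sections 2 and 3

### A.1 Proof of Lemma 1

**Upper bounds.** If $1/r=1-\theta$, then $\|g_{ij}\|_r\le\|g_{ij}\|_1^{1-\theta}\|g_{ij}\|_\infty^\theta$. For $\theta=1/p-1/q$, Young's convolution inequality gives $J_{p,q}\le\sum_{i,j}\|g_{ij}\|_r$. Also, $J_{\mathcal H_2}\le\sum_{i,j}\|g_{ij}\|_2$.

**Lower bounds.** In both time domains, Cauchy–Schwarz gives $G_K(s)_{ij}\le(2s)^{-1/2}\|g_{ij}\|_2$. This proves the bound for $J_{\mathcal H_2}$.

For $J_{p,q}$, let $\chi$ vanish for $t>0$. For $t\le0$, let $\chi(t)=e^{st}$ in continuous time and $\chi(t)=(1+s)^t$ in discrete time. The input $w=\chi\omega$, with $\omega$ a constant vector, produces $z(t)=\chi(t)G_K(s)\omega$ for $t\le0$. For $0<s\le1$ and $1\le r<\infty$,
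$$
\frac1{rs}\le\|\chi\|_r^r\le\frac2s,\qquad\|\chi\|_\infty=1 .
$$
Thus $\|\chi\|_q/\|\chi\|_p\ge\frac12e^{-1/e}s^\theta\ge s^\theta/3$. Taking $\omega$ to be a coordinate vector proves (2).

**Equal exponents.** The same inputs give $J_{p,p}\ge\|G_K(s)\|_p$, and we let $s\downarrow0$. Conversely, $\|z_i\|_p\le\sum_jG_K(0)_{ij}\|w_j\|_p$ for each $i$, so $J_{p,p}\le\|G_K(0)\|_p$. ∎

### A.2 Proof of Lemma 2

With $Y=KV$, we have $Z=A_KV$ and $CV+DY=C_KV$.

**Part 1.** Take arbitrary nonnegative vectors $\xi,\omega,\zeta$, indexed by the states, disturbances and outputs. Assign to each node a number $y_i$, equal to $\xi_i/v_i$, $\omega_i$ or $\zeta_i^{p'-1}$ according to its type. By (4b) and Young's inequality, every edge $e=(j\to i)$ satisfies
$$
m_e\,y_jy_i^{p-1}\le\frac{a_ey_j^p}{p}+\frac{b_ey_i^p}{p'} .
$$
Let $\Delta_i$ denote the left side of (4c). Summing over the edges and using (4d) gives
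$$
\sum_{\text{states }i}y_i^{p-1}(A_K\xi+E\omega)_i+\zeta^{\mathsf T}C_K\xi\le\sum_{\text{states }i}\Delta_iy_i^p+\gamma\Big(\frac{\|\omega\|_p^p}{p}+\frac{\|\zeta\|_{p'}^{p'}}{p'}\Big). \tag{9}
$$
If $A_K$ is Hurwitz, choose $\xi=(-A_K)^{-1}E\omega$. Then $\zeta^{\mathsf T}G_K(0)\omega\le\gamma$ for all nonnegative $\omega,\zeta$ with $\|\omega\|_p=\|\zeta\|_{p'}=1$. Since $G_K(0)\ge0$, it follows that $\|G_K(0)\|_p\le\gamma$.

If all $\Delta_i<0$, choose $\omega=0$ and $\zeta=0$, and let $\xi$ be the eigenvector in Fact 1(1). Then (9) gives $\alpha(A_K)\sum_iy_i^{p-1}\xi_i<0$, so $A_K$ is Hurwitz.

**Part 2.** Put $\Phi=(-A_K)^{-1}$, $G=C_K\Phi E$ and $\gamma=\|G\|_p$. The first rows of $C_K$ and $G$ are positive. Let $\omega\ge0$ maximize $\|G\omega\|_p$ on the unit sphere of the $p$-norm, and set $\zeta=(G\omega/\gamma)^{p-1}$. The Lagrange condition is
$$
G^{\mathsf T}\zeta=\gamma\,\omega^{p-1}.
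$$
Since $\zeta_1>0$, it implies $\omega>0$. The vectors $\xi=\Phi E\omega$ and $\eta=\Phi^{\mathsf T}C_K^{\mathsf T}\zeta$ are positive, and
$$
A_K\xi+E\omega=0,\qquad A_K^{\mathsf T}\eta+C_K^{\mathsf T}\zeta=0,\qquad E^{\mathsf T}\eta=\gamma\omega^{p-1},\qquad C_K\xi=\gamma\zeta^{p'-1}. \tag{10}
$$
Set $v_i=\xi_i/\eta_i^{p'-1}$, and define $y$ as in Part 1. Then $y_i^{p-1}=\eta_i$ at each state. For $e=(j\to i)$, put
$$
f_e=m_e\,y_jy_i^{p-1},\qquad a_e=f_e/y_j^p,\qquad b_e=f_e/y_i^p .
$$
If $y_i=0$, then $i$ is an output whose row in $C_K$ vanishes, and we take $a_e=b_e=0$ instead. With these choices, $m_e=a_e^{1/p}b_e^{1/p'}$.

By the first two equations in (10), the sums of $f_e$ into and out of a state $i$ both equal
$$
-(A_K)_{ii}\,\xi_i\eta_i=-Z_{ii}\,y_i^p .
$$
Thus (4c) holds with equality. By the last two equations in (10), the sum of $f_e$ out of a disturbance $j$ is $\gamma y_j^p$, and the sum into an output $i$ is $\gamma y_i^p$. This gives (4d).

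**Part 3.** Add a small positive constant to every entry of $E$ and $C_K$, keeping the norm of the static gain below $\gamma$. The construction in Part 2 applies to these matrices. Its multipliers also satisfy (4) for the original, smaller edge weights.

On every edge leaving a disturbance, we now have $b_e>0$ and $m_e<a_e^{1/p}b_e^{1/p'}$. Every state receives such an edge. Decreasing these $b_e$ slightly makes all inequalities (4c) strict. ∎

### A.3 Proof of Proposition 1

Use two copies of the discrete-time element
$$
\delta x_0=-x_0+f,\qquad\delta x_1=-x_1+x_0+u,\qquad\delta x_2=-x_2-u,
$$
each with its own input $u$. In each copy, $x_2$ feeds a reservoir. The first copy has inflow $w$. The sum of its state $x_1$ and its reservoir state is the inflow of the second copy. The output is the state $x_1$ of the second copy plus $\Lambda$ times its reservoir state, where $\Lambda=200\rho$.

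Positivity forces $u=(k_i-1)x_0$ in copy $i$, with $k_i\in[0,1]$. All these gains are stabilizing, so $\mathcal K$ is the square $[0,1]^2$, and
$$
G_K(s)=(s+1)^{-4}\big(k_1+(1-k_1)F(s)\big)\big(k_2+(1-k_2)\Lambda F(s)\big).
$$
Take $\beta=1000$, and choose $\sigma$ so small that $\Lambda\beta\sigma^\theta<1/192$. The upper bound in (2) gives
$$
J(0,1)\le\beta\sigma^\theta,\qquad J(1,0)\le\Lambda\beta\sigma^\theta .
$$
The lower bound in (2), with $(s+1)^{-4}\ge1/16$ and $F(\sigma)=\beta/2$, gives three estimates.

- If $k_2\le1/2$, then $G_K(\sigma)\ge\Lambda\beta/64$, so $J\ge\Lambda\beta\sigma^\theta/192>\rho J(0,1)$.
- If $k_2=1/2$ and $k_1\ge1/2$, then $G_K(1)\ge1/64$, so $J\ge1/192>J(1,0)$.
- If $k_2=1/2$ and $k_1\le1/2$, then $G_K(\sigma)\ge\Lambda\beta^2/256$, so $J\ge\Lambda\beta^2\sigma^\theta/768>J(1,0)$.

The minimum of $J$ over $\{k_2\le1/2\}$ is therefore attained at a point with $k_2<1/2$. That point is a local minimizer on $\mathcal K$, and its cost exceeds $\rho J(0,1)$.

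Finally, add a small positive constant to all entries of $E$ and $C$, so that Assumption 1 holds. The compact set $\mathcal K$ is unchanged, and $J$ is jointly continuous in the gain and the perturbation. The strict comparisons with $J(0,1)$ and $J(1,0)$ persist, and so does the conclusion. ∎

## Appendix B. Proofs in Section 4

### B.1 Proof of Corollary 1

The first statement follows from Theorem 4, since $T^{\theta-\varepsilon}\ge1$.

For the second, use the same network with $h=\lceil3/\theta\rceil$ and $\beta=2^d$, where $d=n^{\lceil3/\varepsilon\rceil}$. Choose $\gamma$ as in Section 5.3, so that $\gamma\le2\beta^{-2}$. The instance has bit length $L=O(n^2d)$, which is polynomial in the size of $\varphi$. Moreover,
$$
L^{1-\varepsilon}=O(n^2d^{1-\varepsilon})=O(d/n).
$$
For all sufficiently large formulas, it follows that
$$
2^{L^{1-\varepsilon}}\gamma\le2/\beta<(192M)^{-h}.
$$
Lemmas 5 and 6 then separate the satisfiable from the unsatisfiable formulas by the required factor. ∎

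### B.2 Proof of Corollary 2

Take the instances of Theorem 4 for $J_{\mathcal H_2}$, with $\varepsilon=1/4$ and with $c+1$ in place of $c$. Since $C\ge0$ and $D=0$, the admissible gains in the corollary are exactly those in $\mathcal K$. For $0<\eta\le1$, set
$$
Q=C^{\mathsf T}C+\eta I,\qquad R=\eta I,\qquad W=EE^{\mathsf T}+\eta I .
$$
The LQR cost is at least $J_{\mathcal H_2}(K)^2$. On a no-instance, its infimum therefore exceeds $n^{2c+2}\gamma^2$.

On a yes-instance, use the gain from Lemma 5. Its covariances for the noises $EE^{\mathsf T}$ and $I$ solve nonsingular linear systems with coefficients of polynomial bit length. By Cramer's rule, their entries are at most $2^{\operatorname{poly}(L)}$, uniformly over all settings of the switches. Its LQR cost is thus at most $\gamma^2+\eta\,2^{\operatorname{poly}(L)}$.

We can therefore choose $\eta$ of polynomial bit length, without knowing a satisfying assignment, so that this cost is at most $2\gamma^2$. The two cases differ by a factor greater than $n^c$. ∎
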